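# THE CRITICAL POPULATION SIZE OF FEYNMAN–KAC PARTICLE FILTERS FOR CHAOTIC DYNAMICS

Claude

*Autonomous unpublished manuscript*

A particle filter for a deterministic chaotic signal needs artificial noise, of some size $\varepsilon$. We study how many particles it needs for its long-time error to vanish with $\varepsilon$. For a Sinai–Ruelle–Bowen measure with one positive Lyapunov exponent $\lambda$, observed at information rate $I$, the critical number is $\varepsilon^{-I/\lambda}$. In general, we place the critical exponent between two explicit functions of $I$ and the Lyapunov spectrum. Both are at most the number of unstable directions, whatever the dimensions of the state and the data, and both tend to that number for accurate sensors. No uniform hyperbolicity, mixing or filter stability is assumed. Over infinite horizons, a polynomially small fraction of the particles is redrawn from the prior, at an arbitrarily small cost in the exponent.

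**0. Introduction.** Consider a chaotic dynamical system, measured at regular times by a noisy sensor. The conditional law of its state is a Feynman–Kac measure whose potentials are the likelihoods of the measurements. This is the basic model of data assimilation in the geosciences. General accounts can be found in [3] and [6].

The usual particle approximation of this measure breaks down. Selection makes copies of particles, and deterministic dynamics never separates them. The standard remedy, already present in [9], is to add a small noise of size $\varepsilon$, called jitter. The jitter has to tend to zero if the exact filter is to be recovered. The question is how the population size $N$ must grow in return.

For fixed noise the theory is well developed. Del Moral and Guionnet [7] obtained time-uniform estimates for mixing transitions. Del Moral, Patras and Rubenthaler [8] expanded the particle laws exactly in powers of $1/N$, indexed by coalescent trees, and this led to the variance bounds of [4]. These results do not answer our question, because the mixing constants degenerate as $\varepsilon\to0$ and the expansions concern a fixed horizon. For deterministic signals, the exact filter is known to be stable under uniform hyperbolicity [14].

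There are two competing pictures of the cost. The analysis of a single update in [2] gives a population size exponential in the dimension of the system. The experiments of Carrassi et al. [3] suggest that, for chaotic dynamics, only the dimension of the unstable and neutral subspace matters.

The aim of this article is to prove a precise form of the second picture (Theorems 1.3 and 1.4). Two copies of a particle take about $\lambda^{-1}\log(1/\varepsilon)$ steps to separate. During that time the observations supply $I\lambda^{-1}\log(1/\varepsilon)$ units of information, and selection can only act on variation that the population already has. This suggests $N\approx\varepsilon^{-I/\lambda}$, and we prove that this exponent is correct. With $d_u$ unstable directions, the critical exponent is at most $d_u$. Neutral directions do not contribute.

Our upper and lower bounds need not coincide when the positive exponents are distinct, for a reason given in Section 5. The results concern exponents only. We obtain no rate of convergence, and how small $\varepsilon$ has to be may depend on the dimension.

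The upper bound uses a truncated second moment, in the spirit of Lyons [13] and of Chatterjee and Diaconis [5]. The lower bound adapts the converse to channel resolvability [10]. The geometric inputs are the covering argument of Ruelle [15] and the unstable partitions of Ledrappier and Young [12]. The idea that following an orbit with small noise costs the sum of the positive exponents is familiar for hyperbolic systems [11].

Section 1 describes the models and states the theorems. Section 2 deals with normalizing constants and Section 3 with the geometric estimates. The theorems are proved in Section 4, and Section 5 draws some consequences.

*Notation.*

*Measures and densities.* The state space is the torus $E=\mathbb R^d/\mathbb Z^d$. We fix a bounded metric $\mathsf d$ for weak convergence on the compact set $\mathcal P(E)$ of probability measures. Relative entropy is written $\mathrm{KL}$. We put $Y_{[s,t)}=(Y_s,\dots,Y_{t-1})$ and
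$$\ell=\log(1/\varepsilon).$$

The conditional density or mass function of $A$ given $B$, evaluated at the random point $(A,B)$, is written $p(A|B)$. For discrete $A$ we set $\mathsf H(A|B)=-\log p(A|B)$. This is a random variable, and its mean is the conditional entropy. If $q(\cdot|B)$ is any other conditional density, Markov's inequality gives
$$\mathbb P\big(\log q(A|B)-\log p(A|B)\ge x\big)\le e^{-x}.\tag{0.1}$$

*Grids.* For $0<s<1$, let $\mathcal G(s)$ be the partition of $E$ into dyadic cubes with side in $(s/2,s]$. These partitions are nested. Their elements are called cells, and a sequence of cells is called an itinerary.

**1. Feynman–Kac filters for deterministic signals.**

1.1. *Definitions.* Let $T$ be a $C^2$ diffeomorphism of $E$, and let $\mu$ be an ergodic invariant probability measure with entropy $h$. Its Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_d$, of which $d_u\ge1$ are positive. Put
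$$\chi(\rho)=\sum_i(\lambda_i-\rho)^+,\qquad \chi=\chi(0).$$
One always has $h\le\chi$ [15]. Equality holds exactly when $\mu$ is a Sinai–Ruelle–Bowen (SRB) measure [12], and this equality is the only property of SRB measures that we use. See [18] for their physical meaning and for examples.

The signal is $X_k=T^kX_0$ with $X_0\sim\mu$. Given $X_0$, the observations $Y_k$ are independent, with densities $g(X_k,\cdot)$ relative to a probability $\varpi$ on a standard Borel space. We assume that $g$ is positive and continuous in its first variable, and that
$$\int e^{2\beta}\,d\varpi<\infty,\qquad\text{where }\beta(y)=\sup_x|\log g(x,y)|.\tag{1.1}$$
By dominated convergence, $x\mapsto g(x,\cdot)$ is continuous in $L^1(\varpi)$, the function $J(x)=\int g(x,\cdot)\log g(x,\cdot)\,d\varpi$ is continuous, and
$$\lim_{s\to0}\ \mathbb E\sup_{\operatorname{dist}(x,x')\le s}|\log g(x,Y_0)-\log g(x',Y_0)|=0.\tag{1.2}$$

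With the potentials $G_k=g(\cdot,Y_k)$, the Feynman–Kac measures are
$$\gamma_n(f)=\int f(T^nx)\prod_{k<n}G_k(T^kx)\,\mu(dx),\qquad \eta_n=\gamma_n/\gamma_n(1).$$
Thus $\eta_n$ is the law of $X_n$ given $Y_{[0,n)}$, and $\gamma_n(1)=p(Y_{[0,n)})$.

DEFINITION 1.1. The model is *observable* if different laws of $X_0$ in $\mathcal P(E)$ give different laws of $(Y_k)_{k\ge0}$.

For instance, let $Y_k$ be $F(X_k)$ plus Gaussian noise, with $F$ continuous. Then (1.1) holds, with $\varpi$ the law of the noise. The model is observable if $x\mapsto(F(T^kx))_{k\ge0}$ is injective.

By stationarity, $\Lambda_n=\mathbb E\log p(Y_n|Y_{[0,n)})$ increases to a limit $\Lambda$. The process $(X_k,Y_k)$ is ergodic, so the ergodic theorem and Barron's theorem for densities [1] give, almost surely,
$$\frac1n\sum_{k<n}\log g(X_k,Y_k)\to\mu(J),\qquad \frac1n\log p(Y_{[0,n)})\to\Lambda.\tag{1.3}$$
The *information rate* is $I=\mu(J)-\Lambda$. It is the growth rate of the mutual information between $X_0$ and $Y_{[0,n)}$. That information is at most the entropy of the $\mathcal G(s)$-itinerary of $X_{[0,n)}$ plus $n$ times the expectation in (1.2). Hence $0\le I\le h\le\chi$.

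DEFINITION 1.2. The numbers $D_-$ and $D_+$ are the minimum and the maximum of $\tau_1+\dots+\tau_{d_u}$ over all $\tau\in[0,1]^{d_u}$ such that $\sum_i\tau_i\lambda_i=I$.

In particular,
$$I/\lambda_1\le D_-\le D_+\le\min(d_u,\ I/\lambda_{d_u}).\tag{1.4}$$
The minimum is reached by using the largest exponents first, and the maximum by using the smallest first. If $\rho_-$ and $\rho_+$ are the last exponents used in the two cases, then
$$\rho_-D_-=I-\chi(\rho_-),\qquad \rho_+D_+=I+\sum_{i\le d_u}(\rho_+-\lambda_i)^+.\tag{1.5}$$

1.2. *Jittered particle models.* Let $M_\varepsilon(x,\cdot)$ be the law of $Tx+\varepsilon w$, where $w$ is standard Gaussian in $\mathbb R^d$. For $a\in(0,\infty]$, the mutation kernel is
$$M(x,\cdot)=(1-\varepsilon^a)M_\varepsilon(x,\cdot)+\varepsilon^a\mu .$$
We call the second term *refreshment*. It is absent when $a=\infty$.

The initial particles $\xi_0^1,\dots,\xi_0^N$ are independent with law $\mu$. Given the observations and the previous generations, the particles at time $n+1$ are independent with law
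$$\sum_{i}\frac{G_n(\xi_n^i)}{\sum_jG_n(\xi_n^j)}\,M(\xi_n^i,\cdot).$$
Let $\eta_n^N$ be the empirical measure at time $n$, and put
$$e_n=\mathbb E\,\mathsf d(\eta_n^N,\eta_n).$$
The expectation is over the observations and the particles. The comparison is with the filter of the noiseless dynamics.

When $a<\infty$, the long-time error
$$e_\infty=\lim_{n\to\infty}e_n$$
exists. To see this, extend $(X_k,Y_k)$ to negative times, start the model at time $-n$, and examine it at time $0$. Use the same random variables at each step for all $n$. Almost surely there is a negative time at which all $N$ particles are refreshed, and all systems started earlier agree from then on. The exact filters converge by the martingale theorem.

1.3. *Threshold theorems.* In the following statements $a$ and $\theta$ are fixed, $N=N(\varepsilon)$, and the model is observable.

THEOREM 1.3. *Let $0<a<\infty$.*

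(i) *If $\mu$ is an SRB measure and $N\ge\varepsilon^{-\theta}$ with $\theta>D_++a$, then $\lim_{\varepsilon\to0}e_\infty=0$.*

(ii) *If $N\le\varepsilon^{-\theta}$ with $\theta<D_-$, then $\liminf_{\varepsilon\to0}e_\infty>0$.*

*If the positive exponents all equal $\lambda$, in particular if $d_u=1$, then $D_-=D_+=I/\lambda$.*

The number $a$ may be arbitrarily small. Refreshment serves only to restart a filter that has lost the signal. Without it, the same thresholds hold over any fixed multiple of the separation time.

THEOREM 1.4. *Let $a=\infty$, and let $\bar e_K$ be the average of $e_k$ over $0\le k<\lfloor K\ell\rfloor$.*

(i) *If $\mu$ is an SRB measure and $N\ge\varepsilon^{-\theta}$ with $\theta>D_+$, then $\lim_{\varepsilon\to0}\bar e_K=0$ for every $K>0$.*

(ii) *If $N\le\varepsilon^{-\theta}$ with $\theta<D_-$, then $\liminf_{\varepsilon\to0}\bar e_K>0$ for every $K\ge1/\lambda_{d_u}$.*

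**2. Normalizing constants.**

2.1. *Forecast errors.* We first note that the growth rate of the likelihood is not affected by earlier observations.

LEMMA 2.1. *As $n\to\infty$, $n^{-1}\log p(Y_{[t,t+n)}|Y_{[0,t)})\to\Lambda$ in probability, uniformly in $t$.*

PROOF. The variable $\log p(Y_{[t,t+n)}|Y_{[0,t)})-\log p(Y_{[t,t+n)})$ has mean
$$\sum_{k<n}(\Lambda_{t+k}-\Lambda_k)\le\sum_{k<n}(\Lambda-\Lambda_k)=o(n).$$
By (0.1), its negative part has mean at most $1$. It is therefore $o(n)$ in $L^1$, and (1.3) applies. □

Define
$$r_k=\mathbb E\log\frac{\eta_k(G_k)}{\eta_k^N(G_k)},\qquad \gamma^N_{t,n}=\prod_{t\le k<t+n}\eta_k^N(G_k).$$
Let $\mathcal F_t$ be generated by $Y_{[0,t)}$ and the particles up to time $t$. Given $\mathcal F_t$, the future observations have density $p(\cdot|Y_{[0,t)})$. So $r_k\ge0$ is the mean relative entropy between the exact and the particle forecasts of $Y_k$, and
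$$\sum_{t\le k<t+n}r_k=\mathbb E\log\frac{p(Y_{[t,t+n)}|Y_{[0,t)})}{\gamma^N_{t,n}}.\tag{2.1}$$

Write $p_n^\pi$ for the density of $n$ observations when the signal starts from $\pi$ and moves by $T$. Write $q_n^\pi$ for the same density when it moves by $M$. Particle normalizing constants are unbiased [6]: given $\mathcal F_t$ and all the observations, the mean of $\gamma^N_{t,n}$ is $q_n^{\eta_t^N}(Y_{[t,t+n)})$. This and Jensen's inequality give
$$\mathbb E\,\frac{\gamma^N_{t,n}}{p(Y_{[t,t+n)}|Y_{[0,t)})}=1,\qquad
\sum_{t\le k<t+n}r_k\ge\mathbb E\,\mathrm{KL}\big(p_n^{\eta_t}\,\big\|\,q_n^{\eta_t^N}\big).\tag{2.2}$$

The next lemma uses observability through compactness, as in [17].

LEMMA 2.2. *Suppose that the model is observable. For each $\kappa>0$ there are $j$ and $C$ such that, for small $\varepsilon$ and all $N$ and $k$,*
$$r_k\le\kappa+Ce_k,\qquad e_k\le\kappa+C(r_k+\dots+r_{k+j-1}).$$

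PROOF. By (1.1), $\mathrm{KL}(p_1^\pi\|p_1^{\pi'})$ is continuous on the compact set $\mathcal P(E)^2$. It vanishes on the diagonal, which gives the first bound.

The open sets $\{(\pi,\pi'):\|p_j^\pi-p_j^{\pi'}\|_1>2/j\}$ increase with $j$. By observability they cover the compact set $\{\mathsf d\ge\kappa\}$, so one of them contains it. For this $j$ and small $\varepsilon$, we have $\sup_\pi\|q_j^\pi-p_j^\pi\|_1\le1/j$. Pinsker's inequality and (2.2) yield
$$\mathbb P\big(\mathsf d(\eta_k^N,\eta_k)\ge\kappa\big)\le2j^2(r_k+\dots+r_{k+j-1}).\qquad\square$$

2.2. *A truncated two-particle estimate.* In this subsection the potentials are fixed and the initial law $\pi$ is arbitrary. The path measures are
$$\Gamma_t(dz_0,\dots,dz_t)=\pi(dz_0)\prod_{k<t}G_k(z_k)M(z_k,dz_{k+1}).$$

LEMMA 2.3. *Suppose that some probability $\nu$ on $E^{n+1}$ has marginals $\nu_t\le c_t\Gamma_t$ on $(z_0,\dots,z_t)$, for $0\le t\le n$. Then, for all positive constants $u_t$,*
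$$\mathbb P\Big(\gamma^N_{0,n}\le\frac1{2c_n}\ \text{ and }\ \gamma^N_{0,t}\le u_t\text{ for all }t\le n\Big)\le\frac4N\sum_{t\le n}c_tu_t.$$

PROOF. Let $f_n=d\nu/d\Gamma_n$, and define
$$f_t(z_0,\dots,z_t)=G_t(z_t)\int f_{t+1}(z_0,\dots,z_t,z)\,M(z_t,dz).$$
Then $f_t=d\nu_t/d\Gamma_t\le c_t$ outside a $\Gamma_t$-null set, which the ancestral lines almost surely avoid.

Let $S_t$ be $\gamma^N_{0,t}$ times the average of $f_t$ over the $N$ ancestral lines at time $t$, and put $S_{-1}=1$. Given the generations before $t$, these lines are independent and $\gamma^N_{0,t}$ is known. Thus $S_t$ has conditional mean $S_{t-1}$ and conditional variance at most $c_t\gamma^N_{0,t}S_{t-1}/N$. It follows that
$$\sum_{t\le n}(S_t-S_{t-1})\,1\{\gamma^N_{0,t}\le u_t\}$$
has second moment at most $N^{-1}\sum_tc_tu_t$. On the event in the statement, this sum equals $S_n-1\le c_n\gamma^N_{0,n}-1\le-1/2$. □

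In the language of [8], the sum over $t$ runs over the last coalescence time of two lines. The restriction on $\gamma^N_{0,t}$ removes the need to expand over earlier coalescences.

**3. Lyapunov exponents and itineraries.**

3.1. *Volume estimates.* For $B>0$, let $\widetilde M$ be the part of $M_\varepsilon$ on which $|w|\le B$. Let $\widetilde m_b$ be the Lebesgue density of $\widetilde M^b$.

LEMMA 3.1. *Fix $\alpha>0$ and a finite set of rates $\rho\ge0$ containing $0$. There are an integer $b$, a number $B$, and continuous functions $\psi_\rho\ge0$ with $\mu(\psi_\rho)\le\chi(\rho)+\alpha$, such that $\Psi_\rho=\sum_{k<b}\psi_\rho\circ T^k$ has the following properties.*

(a) *Let $s$ be small, $s'=se^{\rho b}$, and $x\in C\in\mathcal G(s)$. At most $e^{\Psi_\rho(x)}$ cells of $\mathcal G(s')$ meet the $s'$-neighborhood of $T^bC$. We call them the successors of $C$.*

(b) *Let $\varepsilon$ be small, and let $z$ and $z'$ be within $\sqrt d\,\varepsilon$ of $x$ and $T^bx$ respectively. Then*
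$$\widetilde m_b(z,z')\ge(2/\varepsilon)^de^{-\Psi_0(x)}.$$

PROOF. Let $\sigma_i$ denote singular values, and put
$$\varphi_n^\rho(x)=\sum_i\log^+\big(e^{-\rho n}\sigma_i(D_xT^n)\big)=\log\max_{0\le i\le d}\big\|\wedge^i(e^{-\rho n}D_xT^n)\big\|.$$
These functions are continuous and subadditive along orbits, and $0\le\varphi_n^\rho\le C_1n$. By Oseledets' theorem, $\mu(\varphi_n^\rho)/n\to\chi(\rho)$. Choose $m$ with $\mu(\varphi_m^\rho)/m\le\chi(\rho)+\alpha/2$ for each of the rates, and set $\psi_\rho=\varphi_m^\rho/m+\alpha/2$. Cutting an orbit into pieces of length $m$, and averaging over the $m$ offsets, gives
$$\varphi_n^\rho(x)\le\frac1m\sum_{k<n}\varphi_m^\rho(T^kx)+2C_1m.\tag{3.1}$$
For large $b$, the term $b\alpha/2$ in $\Psi_\rho$ absorbs any error of order $m+\log b$.

(a) For small $s$, the set $T^bC$ lies within $s'$ of the image of $C$ under the linearization at $x$. The successors therefore lie in a box with sides $2\sqrt d\,s\,\sigma_i(D_xT^b)+(4+2\sqrt d)s'$. Each has volume at least $(s'/2)^d$, so there are at most $C_de^{\varphi_b^\rho(x)}$ of them. Now use (3.1).

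(b) Write a path from $z$ to $z'$ as $T^kx+\varepsilon v_k$, with $|v_0|,|v_b|\le\sqrt d$. Put $A_{k,l}=D_{T^kx}T^{l-k}$. For the linearized recursion $v_k=A_{k-1,k}v_{k-1}+w_k$, the endpoint is Gaussian with mean $A_{0,b}v_0$ and covariance
$$\Sigma=\sum_{k=1}^bA_{k,b}A_{k,b}^{\mathsf T}.$$
This matrix dominates both the identity and $A_{1,b}A_{1,b}^{\mathsf T}$. Hence
$$|\Sigma^{-1/2}(v_b-A_{0,b}v_0)|\le|v_b|+|A_{0,1}v_0|.$$
The Gaussian density at $v_b$ is thus at least $c(\det\Sigma)^{-1/2}$, with $c>0$ independent of $b$ and $x$.

By the Cauchy–Binet formula, $\det\Sigma$ is a sum of at most $(bd)^d$ terms of the form $|A_{k_1,b}f_1\wedge\dots\wedge A_{k_d,b}f_d|^2$, with unit vectors $f_i$ and $k_1\le\dots\le k_d$. Transport these vectors forward, adding $f_i$ at time $k_i$. With $k_{d+1}=b$, this bounds the norm of the wedge product by $\prod_i\|\wedge^iA_{k_i,k_{i+1}}\|$. The time intervals are disjoint, so (3.1) gives
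$$\frac12\log\det\Sigma\le\frac1m\sum_{k<b}\varphi_m^0(T^kx)+2dC_1m+\frac d2\log(bd).$$
Fix $b$ so large that the Gaussian density is at least $4\cdot2^de^{-\Psi_0(x)}$.

This density is an integral over $v_1,\dots,v_{b-1}$. The contribution of the region where some $|w_k|>B-1$ tends to zero as $B\to\infty$, uniformly in $x$, $v_0$ and $v_b$. Choose $B$ so that at least half of the integral remains. The remaining region is bounded, and on it the true increments converge uniformly to the linearized ones as $\varepsilon\to0$. Passing to the true dynamics therefore loses at most another factor $2$. Rescaling gives the factor $\varepsilon^{-d}$. □

3.2. *What a small cell reveals.* From here to the end of Section 4.2, we let $\varepsilon\to0$ first and $\alpha\to0$ second. The block length $b$ depends on $\alpha$. We write $A\lesssim A'$ if
$$\lim_{\alpha\to0}\limsup_{\varepsilon\to0}\mathbb P(A-A'>\kappa\ell)=0\qquad\text{for every }\kappa>0,$$
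and $A\approx A'$ if this holds in both directions. In this notation, (0.1) implies $\log q\lesssim\log p$.

Choosing each successor uniformly defines a probability on itineraries. We apply (0.1) to this probability, together with Lemma 3.1(a) and the ergodic theorem. Let $C_j$ be the cell of $X_{t+jb}$ in $\mathcal G(se^{\rho jb})$, for $0\le jb\le L=O(\ell)$, and suppose that these scales all tend to zero. Then
$$\mathsf H(C_1,\dots,C_{L/b}\,|\,C_0)\lesssim L\chi(\rho).\tag{3.2}$$
The same bound holds under any further conditioning.

The next lemma is the reason why only $d_u$ dimensions count.

LEMMA 3.2. *Let $W_0$ be the cell of $X_0$ in $\mathcal G(\varepsilon)$. Let $R$ be the itinerary of $X_0,X_b,\dots,X_v$ in $\mathcal G(\delta)$, where $\delta\to0$ with $\varepsilon$ and $v$ is a multiple of $b$ of order $\ell$. Then*
$$\mathsf H(R|W_0)\gtrsim hv-d_u\ell.$$

PROOF. By [12], Lemma 3.1.1 and Corollary 5.3, there is a measurable partition $\zeta$ with three properties:

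- $T^{-1}\zeta$ refines $\zeta$;
- almost every atom lies in an unstable manifold, which is an immersed $C^1$ manifold of dimension $d_u$;
- $H_\mu(T^{-1}\zeta|\zeta)=h$.

Let $\zeta_k$ be the atom containing $X_k$. It determines $\zeta_0,\dots,\zeta_{k-1}$, so the ergodic theorem gives
$$\mathsf H(\zeta_v|\zeta_0)=\sum_{k<v}\mathsf H(\zeta_{k+1}|\zeta_k)\approx hv.$$
Let $R_0$ be the first cell of $R$. By the chain rule and stationarity,
$$\mathbb E\,\mathsf H(\zeta_v|\zeta_0,R)\le\frac vb\,\mathbb E\,\mathsf H(\zeta_b|\zeta_0,R_0).$$
The last expectation tends to zero with $\delta$, because $\mathbb E\,\mathsf H(\zeta_b|\zeta_0)=bh$ is finite and the grids generate the Borel sets. Consequently,
$$\mathsf H(R|\zeta_0)\ge\mathsf H(\zeta_v|\zeta_0)-\mathsf H(\zeta_v|\zeta_0,R)\approx hv.$$

Given $\zeta_0$ and $\kappa>0$, some compact piece of the unstable manifold carries conditional mass at least $1-\kappa$. It meets $O(\varepsilon^{-d_u})$ cells of $\mathcal G(\varepsilon)$. Hence, for almost every atom,
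$$\mathbb P\big(\mathsf H(W_0|\zeta_0)>(d_u+\kappa)\ell\ \big|\ \zeta_0\big)\le\kappa+O(\varepsilon^\kappa).$$
This proves $\mathsf H(W_0|\zeta_0)\lesssim d_u\ell$. Finally, (0.1) gives
$$\mathsf H(R|W_0)\gtrsim\mathsf H(R|W_0,\zeta_0)\ge\mathsf H(R|\zeta_0)-\mathsf H(W_0|\zeta_0).\qquad\square$$

**4. Proof of the threshold theorems.**

4.1. *The information carried by a fine itinerary.* In Sections 4.1 and 4.2, $\mu$ is an SRB measure. We use Lemma 3.1 with the rates $0$ and $\rho=\rho_+$. Fix $K>0$, and put $n=b\lfloor K\ell/b\rfloor$ and $Y=Y_{[0,n)}$. For a multiple $t\le n$ of $b$, let $W^t$ be the itinerary of $X_0,X_b,\dots,X_t$ in $\mathcal G(\varepsilon)$.

PROPOSITION 4.1. *We have*
$$\log\frac{p(W^t|Y)}{\mu(W_0)}\lesssim t(I-\chi)+D_+\ell .$$
*For $t=n$, the term $D_+\ell$ can be omitted.*

PROOF. The idea is to let the resolution become coarser at rate $\rho$ after time $t$. Put
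$$L=b\Big\lfloor\frac{(1-\alpha)\ell}{\rho b}\Big\rfloor,\qquad \delta=\varepsilon e^{\rho L},\qquad u=t+L,\qquad v=u+n.$$
Then $L\approx\ell/\rho$ and $e^{-\rho b}\varepsilon^\alpha\le\delta\le\varepsilon^\alpha$. Write $W=W^t$. Let $U$ list the cells of $X_{t+jb}$ in $\mathcal G(\varepsilon e^{\rho jb})$ for $0<jb\le L$. Let $V$ be the itinerary of $X_u,X_{u+b},\dots,X_v$ in $\mathcal G(\delta)$.

The triple $(W,U,V)$ determines the itinerary $R$ of Lemma 3.2. Since $h=\chi$,
$$\mathsf H(W,U,V|W_0)\gtrsim\chi v-d_u\ell.$$
By (3.2), $\mathsf H(U|W,V)\lesssim L\chi(\rho)$. Likewise $\mathsf H(V)\lesssim n\chi$, since the first cell of $V$ takes at most $(2/\delta)^d$ values and $\log(1/\delta)\approx0$. Therefore
$$\begin{aligned}\log\frac{p(W|V)}{\mu(W_0)}&=\mathsf H(V)-\mathsf H(W,V|W_0)\\&\lesssim-\chi t+L\big(\chi(\rho)-\chi+d_u\rho\big)\\&=-\chi t+L\sum_{i\le d_u}(\rho-\lambda_i)^+.\end{aligned}\tag{4.1}$$

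Next, (0.1) and Bayes' formula give
$$\log p(W|Y)\lesssim\log p(W|V,Y_{[0,v)})=\log p(W|V)+\log\frac{p(Y_{[0,v)}|W,V)}{p(Y_{[0,v)}|V)}.\tag{4.2}$$
For the numerator, (0.1) applied conditionally on $X_0$ gives
$$\log p(Y_{[0,v)}|W,V)\lesssim\sum_{k<v}\log g(X_k,Y_k).$$
For the denominator, iterate $T$ from the centers of the cells of $V$, for fewer than $b$ steps each. This gives points $\hat x_k$, $u\le k<v$, which depend only on $V$ and are within $O(\delta)$ of $X_k$. By (0.1),
$$\log p(Y_{[0,v)}|V)\gtrsim\log p(Y_{[0,u)})+\sum_{u\le k<v}\log g(\hat x_k,Y_k).$$
By (1.2) and (1.3), the last term of (4.2) is thus $\lesssim uI=tI+LI$. Together with (4.1) and (1.5), this proves the first claim.

Now let $t=n$. By (0.1) and (1.3),
$$\log\frac{p(W|Y)}{p(W)}=\log\frac{p(Y|W)}{p(Y)}\lesssim nI.$$
It remains to show that $\mathsf H(W|W_0)\approx n\chi$. The proof of (3.2), with the $L^1$ ergodic theorem, gives
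$$\mathbb E\big(\mathsf H(W|W_0)-n\chi\big)^+\le\alpha n+o(n).$$
On the other hand, $\mathbb E\,\mathsf H(W|W_0)\ge(n/b)\,h_\mu(T^b,\mathcal G(\varepsilon))=n\chi-o(n)$. Hence $\mathbb E|\mathsf H(W|W_0)-n\chi|\le2\alpha n+o(n)$. □

4.2. *Large populations.* Fix a starting time $s$. Put $a'=0$ if $s=0$ and $a'=a$ otherwise. Given the observations and the earlier generations, the particles at time $s$ are independent, with a law $\pi\ge\varepsilon^{a'}\mu$.

PROPOSITION 4.2. *If $N\ge\varepsilon^{-\theta}$ with $\theta>D_++a'$, then for every $K$, uniformly in $s$,*
$$\sum_{s\le k<s+\lfloor K\ell\rfloor}r_k\le a'\ell+o(\ell).$$

PROOF. Shift the indices of $X$, $Y$ and $G$ by $s$. This does not change their joint law. We construct a path measure to which Lemma 2.3 applies.

Given $W^n$, and independently of everything else, draw a path $Z$ as follows:

- $Z_0$ has law $\mu(\cdot|W_0)$;
- for $j\ge1$, $Z_{jb}$ is uniform in the cell of $X_{jb}$;
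- between these times, $Z$ is a bridge of $\widetilde M$.

The bridges exist by Lemma 3.1(b). All the distances $\operatorname{dist}(Z_k,X_k)$ are $O(\varepsilon)$, with a constant depending on $\alpha$.

Let $\nu$ be the conditional law of $Z$ given $Y$, and let $\Gamma_t$ be the path measure started from $\pi$. Let $t$ be a multiple of $b$. The path up to time $t$ is built from $W^t$ and determines it. Writing $w^t(z)$ for the itinerary of a path $z$, we obtain $\nu_t\le f_t\Gamma_t$ with
$$f_t(z)=\frac{\mathbb P(W^t=w^t(z)\,|\,Y)}{\varepsilon^{a'}\mu(w^0(z))}\ \prod_{j<t/b}\frac{(2/\varepsilon)^d}{\widetilde m_b(z_{jb},z_{jb+b})}\ \prod_{k<t}\frac1{(1-\varepsilon^a)G_k(z_k)}.$$
At $z=Z$, the logarithm of the middle product is at most $\sum_{k<t}\psi_0(X_k)\lesssim t\chi$. By (1.2) and (1.3), the logarithm of the last product is $\approx-t\mu(J)$. Proposition 4.1 now gives
$$\log f_t(Z)\lesssim(a'+D_+)\ell-t\Lambda,\qquad \log f_n(Z)\lesssim a'\ell-n\Lambda.\tag{4.3}$$

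Fix $\kappa>0$ with $D_++a'+4\kappa<\theta$. Choose a bounded number of evenly spaced multiples of $b$, including $0$ and $n$, and call them checkpoints. Their number depends only on $K$, $\kappa$ and $\mathbb E\beta(Y_0)$. We take it so large that, with probability tending to one,
$$\sum_{t\le k<t'}\beta(Y_k)\le\kappa\ell\quad\text{for all consecutive checkpoints }t<t'.\tag{4.4}$$
At the checkpoints, put
$$u_t=e^{t\Lambda+\kappa\ell},\qquad c_t=2e^{(a'+D_++\kappa)\ell-t\Lambda}\quad(t<n),\qquad c_n=2e^{(a'+\kappa)\ell-n\Lambda}.$$
By (4.3), with probability tending to one, $\nu$ gives mass at least $1/2$ to the paths satisfying $f_t\le c_t/2$ at every checkpoint. Let $\nu'$ be $\nu$ conditioned on these paths. Then $\nu'_t\le c_t\Gamma_t$ at the checkpoints. By the first identity of (2.2) and Lemma 2.1, we also have $\gamma^N_{s,t}\le u_t$ at all checkpoints, with probability tending to one.

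For any other $t$, let $t'$ be the next checkpoint. Since $e^{-\beta(Y_k)}\le G_k\le e^{\beta(Y_k)}$, on the event (4.4) both bounds extend to $t$, with $c_t=e^{\kappa\ell}c_{t'}$ and $u_t=e^{\kappa\ell}u_{t'}$.

Apply Lemma 2.3 to $\nu'$, conditionally on the observations and on the generations before $s$. Its error term is at most
$$8(n+1)\,e^{(a'+D_++4\kappa)\ell}/N\longrightarrow0.$$
As $\kappa$ is arbitrarily small, $\log\gamma^N_{s,n}\gtrsim n\Lambda-a'\ell$.

By Lemma 2.1, the logarithm in (2.1) is therefore $\lesssim a'\ell$. It is bounded in absolute value by $2\sum_{k<n}\beta(Y_k)$, which is $O(\ell)$ in $L^2$, so we may take expectations. Replacing $n$ by $\lfloor K\ell\rfloor$ changes the sum by $O(b)$. All the estimates are uniform in $s$. □

4.3. *Small populations.* Here $\mu$ need not be an SRB measure.

PROPOSITION 4.3. *Suppose that the model is observable, $a\in(0,\infty]$, and $N\le\varepsilon^{-\theta}$ with $0\le\theta<D_-$. There are $c>0$ and integers $L\le\ell/\rho_-$ of order $\ell$ such that, for small $\varepsilon$ and all $t$,*
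$$\sum_{t\le k<t+L}r_k\ge cL.$$

PROOF. Let $\rho=\rho_-$. By (1.5), we can fix $\alpha\in(0,1/2)$ such that
$$\frac{\theta\rho}{1-2\alpha}<I-\chi(\rho)-3\alpha.\tag{4.5}$$
Take $b$ from Lemma 3.1, and put $L=b\lfloor(1-2\alpha)\ell/(\rho b)\rfloor$. Suppose that the sum is $o(L)$ along some sequence $\varepsilon\to0$, $t=t(\varepsilon)$. Relabel the observations in this window as $Y=(Y_0,\dots,Y_{L-1})$, and write $p(Y|\mathcal F_t)$ for their conditional density.

*Step 1: two laws.* Conditionally on $\mathcal F_t$, we define two laws of a pair $(Z,Y)$. Under $\mathbf P$, $Z$ is the chain with initial law $\eta_t^N$ and kernel $M$, and $Y$ consists of observations of $Z$. Under $\mathbf Q$, $Y$ has its true conditional law, and $Z$ given $(\mathcal F_t,Y)$ is distributed as under $\mathbf P$.

By (2.2), $\mathrm{KL}(\mathbf Q\|\mathbf P)=o(L)$. The inequality
$$\mathbf Q(A)\log(1/\mathbf P(A))\le\mathrm{KL}(\mathbf Q\|\mathbf P)+\log2$$
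shows that $\mathbf Q(A)\to0$ whenever $\mathbf P(A)$ is exponentially small in $L$. In particular, with $\mathbf Q$-probability tending to one,
$$\operatorname{dist}(Z_{k+1},TZ_k)\le\ell\varepsilon\qquad\text{for all }k<L,\tag{4.6}$$
because the opposite event has $\mathbf P$-probability at most $L(\varepsilon^a+C_de^{-\ell^2/4})$.

*Step 2: the path is typical.* Let $F$ be a bounded function of $j$ consecutive observations. Let $\bar F(x)$ be its mean when the deterministic signal starts at $x$. This function is continuous.

Under $\mathbf P$ the observations are independent given $Z$. The bounded differences inequality therefore concentrates the time average of $F$ around its conditional mean, with exponential tails. On the event (4.6), that mean is $\pi_L(\bar F)+o(1)$, where $\pi_L=L^{-1}\sum_{k<L}\delta_{Z_k}$. Under $\mathbf Q$, the time average of $F$ tends to $\mu(\bar F)$ by ergodicity. Hence $\pi_L(\bar F)\to\mu(\bar F)$ in $\mathbf Q$-probability.

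By observability, countably many functions $\bar F$ separate the points of the compact set $\mathcal P(E)$. So $\pi_L\to\mu$ in $\mathbf Q$-probability.

Similarly, (1.1) and Bernstein's inequality concentrate the average of $\log g(Z_k,Y_k)$ around $\pi_L(J)$ under $\mathbf P$. With Lemma 2.1, we obtain, in $\mathbf Q$-probability,
$$\frac1L\log\frac{\prod_{k<L}g(Z_k,Y_k)}{p(Y|\mathcal F_t)}\to I,\qquad \frac1L\sum_{k<L}\psi_\rho(Z_k)\to\mu(\psi_\rho).\tag{4.7}$$

*Step 3: there are too few typical paths.* Consider itineraries $(C_j)_{j<L/b}$ with $C_j\in\mathcal G(\varepsilon^{1-\alpha}e^{\rho jb})$. All these scales are at most $\varepsilon^\alpha$. For $0\le i<b$, let $\hat z_{jb+i}$ be the image under $T^i$ of the center of $C_j$. Call the itinerary *admissible* if

- $C_0$ contains a particle at time $t$;
- each $C_{j+1}$ is a successor of $C_j$;
- $\sum_{k<L}\psi_\rho(\hat z_k)\le L(\chi(\rho)+2\alpha)$.

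Choose $C_0$ uniformly among the occupied cells, and then choose each successor uniformly. By Lemma 3.1(a), every admissible itinerary has probability at least $N^{-1}e^{-L(\chi(\rho)+2\alpha)}$. Their number is therefore at most $Ne^{L(\chi(\rho)+2\alpha)}$. The set of admissible itineraries is determined by $\mathcal F_t$.

On the event (4.6), the error accumulated over one block is $O(\ell\varepsilon)=o(\varepsilon^{1-\alpha})$. So each cell of the itinerary of $Z$ is a successor of the previous one, and $\max_k\operatorname{dist}(\hat z_k,Z_k)\to0$. By (4.7) and (1.2), with $\mathbf Q$-probability tending to one this itinerary is admissible and satisfies
$$\prod_{k<L}g(\hat z_k,Y_k)\ge e^{L(I-\alpha)}p(Y|\mathcal F_t).$$
By (0.1) and a union bound, the $\mathbf Q$-probability that some admissible itinerary satisfies this inequality is at most $Ne^{-L(I-\chi(\rho)-3\alpha)}$. This tends to zero by (4.5), which is a contradiction. □

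PROOF OF THEOREMS 1.3 AND 1.4. For Theorem 1.3(i), apply Proposition 4.2 to consecutive windows of length $\lfloor K\ell\rfloor$. This gives
$$\limsup_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\sum_{k<n}r_k\le\frac aK .$$
Since $K$ is arbitrary, the left side is zero. The second bound of Lemma 2.2 then gives $e_\infty\to0$. Theorem 1.4(i) follows in the same way from Proposition 4.2 with $s=0$ and with $K+1$ in place of $K$.

Part (ii) of each theorem follows from Proposition 4.3, the positivity of the $r_k$, and the first bound of Lemma 2.2. The last statement of Theorem 1.3 follows from (1.4). □

**5. Consequences.** We record what the theorems say in several cases of interest. Throughout, $\mu$ is an SRB measure.

- *One unstable direction.* If $d_u=1$, the critical exponent is $I/\lambda_1\le1$. This covers Anosov diffeomorphisms of the two-torus and the chaotic ergodic components of its smooth area-preserving maps. It also covers the classical Lorenz attractor [16], at any sampling interval for which the sampled map is ergodic, once the vector field is cut off outside a large ball and placed in a torus.

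- *The unstable dimension.* By (1.4), $\varepsilon^{-\theta}$ particles suffice for every $\theta>d_u+a$, however many coordinates are observed. The number $d_u$ cannot be lowered. Indeed, let $Y_k$ be $F(X_k)$ plus Gaussian noise of size $\sigma$, with $F$ continuous and injective. If $C$ is the cell of $X_0$ in $\mathcal G(s)$, then
$$I\ge h_\mu(T,\mathcal G(s))-\mathbb E\,\mathsf H(C|Y_0).$$
The last term vanishes as $\sigma\to0$. Letting $s\to0$ afterwards shows that $I\to\chi$, and hence that $D_-$ and $D_+$ both tend to $d_u$.

- *The choice of jitter.* Suppose that $I>0$. Use jitter $N^{-\kappa}$ and refreshment probability $N^{-c}$, with $\kappa>0$ and $0<c<1$. The long-time error tends to zero if $\kappa<(1-c)/D_+$, and stays positive if $\kappa>1/D_-$. In particular, refreshment at a polynomially small rate cannot make up for too little jitter. When $d_u\ll d$, the classical scale $N^{-1/d}$ of [9] is far larger than consistency requires.

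- *Other particle schemes.* The proof of Proposition 4.3 uses only that the approximation at time $t$ has at most $N$ atoms, that it is built from past data, and that the likelihood estimate over the next window is conditionally unbiased. Any scheme with these three properties for the kernel $M$ underestimates the mean log-likelihood by a positive amount per step when $\theta<D_-$. Changing the unbiased resampling rule therefore does not remove the threshold.

- *The gap between the two exponents.* Let $T=T_1\times T_2$ be a product of hyperbolic automorphisms of the two-torus, and let $\mu$ be Lebesgue measure. Suppose that the sensor sees only the first factor and makes that factor observable. The forecast errors $r_k$ are then those of the particle model for $T_1$, so their critical exponent is $I/\lambda(T_1)$. This equals $D_-$ if $T_1$ is the faster factor and $D_+$ if it is the slower one. The exact exponent for forecasts thus depends on which unstable directions the sensor sees, and not only on $I$ and the spectrum.
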